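\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tcG}{\widetilde{\mathcal{G}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
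\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ck}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}

\title{Tate duality for local Galois symbols with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_1,G_2$ be semi-abelian varieties of dimension at most $g$ over a finite extension $K$ of $\Q_p$. We determine the annihilator, under Tate duality, of the image of the Galois symbol $K(K;G_1,G_2)/m\to H^2(K,G_1[m]\otimes G_2[m])$, with no hypothesis on $p$, on $m$ or on the reduction. The answer was known for split semistable reduction when $p\geq5$ or $p\nmid m$. There it is given by an integrality condition on finite flat group schemes. We show that this condition suffices for all $K,G_1,G_2$ exactly when every prime factor of $m$ exceeds $2g+1$. In general it has to be completed by two identities, one between Tamagawa numbers and one between base change conductors. They need only be tested over a finite set of fields that depends on $K$ and $g$ alone.
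\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to extend a duality theorem of E.~Gazaki to all pairs of semi-abelian varieties over a $p$-adic field. We first recall her theorem.

\subsection{Finer Tate duality for $H^2$}
Let $K$ be a finite extension of $\Q_p$, let $G_1,G_2$ be semi-abelian varieties over $K$, and let $m\geq1$. For a finite extension $L/K$, write $\delta:G_i(L)\to H^1(L,G_i[m])$ for the Kummer map. The Somekawa group $K(K;G_1,G_2)$ of \cite{Som} is generated by symbols $\{a,b\}_{L/K}$ with $a\in G_1(L)$ and $b\in G_2(L)$. The Galois symbol is the map
\[s_m:K(K;G_1,G_2)/m\to H^2(K,G_1[m]\otimes G_2[m]),\qquad \{a,b\}_{L/K}\mapsto\Cor_{L/K}(\delta a\cup\delta b).\]
By local Tate duality its target is dual to
\[P_m:=\Hom_{G_K}(G_1[m]\otimes G_2[m],\mu_m).\]
Knowing the image of $s_m$ is therefore the same as knowing its annihilator $\Ann_m\subset P_m$.

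For abelian varieties with good reduction and $p>3$, Gazaki proved that $\Ann_m$ consists of the pairings that extend to the finite flat models over $\cO_K$ (\cite[Theorem 1.1]{Gaz18}). She also recorded K.~Kato's expectation that there is a duality theorem for arbitrary semi-abelian varieties.

\subsection{Set up and statement of the main theorem}
A \emph{splitting field} is a finite Galois extension $F/K$ over which, for $i=1,2$, the maximal torus of $G_i$ is split and the abelian quotient of $G_i$ has split semistable reduction. The group $G_i$ is uniformized by its Raynaud extension
\[0\to T_i\to\tG_i\to E_i\to0,\]
and $\tG_i[m]\subset G_i[m]$ (see subsection \ref{unif}). Over a splitting field $F$ the torus $T_i$ is split and $E_i$ extends to an abelian scheme $\cE_i$ over $\cO_F$.

\begin{defn}
A pairing $f\in P_m$ is \emph{integral} if its restriction to $\tG_1[m]\times\tG_2[m]$ is the pullback of a pairing $\cE_1[m]\times\cE_2[m]\to\mu_m$ of finite flat group schemes over $\cO_F$. We denote by $\Int_m\subset P_m$ the group of integral pairings.
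\end{defn}

By faithfully flat descent this does not depend on $F$. We will see that integrality is necessary for $f$ to lie in $\Ann_m$, but not sufficient. To state the remaining conditions we attach an abelian variety to $f$.

\begin{defn}
A \emph{cover} of a semi-abelian variety $G$ at level $m$ is an abelian variety $A$ over $K$ with a $G_K$-homomorphism $A[m]\to G[m]$ that maps $\delta A(L)$ onto $\delta G(L)$ for every finite $L/K$.
\end{defn}

An abelian variety is a cover of itself, and covers always exist (Proposition \ref{cover}). Let $A,B$ be covers of $G_1,G_2$. Pulling $f\in P_m$ back and using the Weil pairing, we get a homomorphism $h_f:A[m]\to B^\star[m]$, where $B^\star$ is the dual of $B$. We put
\[C_f:=(A\times B^\star)/\{(x,h_f(x)):x\in A[m]\}.\]

For an abelian variety $X$ over $K$, let $\mathcal X_L$ be its N\'eron model over $\cO_L$. The \emph{Tamagawa number} $t_L(X)$ is the number of rational points of the component group of $\mathcal X_L$. The \emph{base change conductor} of Chai \cite{Chai} is
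\[c_L(X)=\frac1{e(M/L)}\length_{\cO_M}\bigl(\Lie\mathcal X_M/(\Lie\mathcal X_L\otimes\cO_M)\bigr),\]
where $M/L$ is any finite extension over which $X$ is semistable.

\begin{thm}\label{BIG}
For every prime $p$, every finite extension $K/\Q_p$ and every $g\geq1$, there is a finite set $\Sigma(K,g)$ of finite extensions of $K$ with the following property. Let $G_1,G_2$ be semi-abelian varieties over $K$ of dimension at most $g$, let $m\geq1$, and let $A,B$ be covers of $G_1,G_2$ at level $m$. For $f\in P_m$ the following are equivalent.
\begin{enumerate}[(i)]
\item $f$ annihilates the image of the Galois symbol $s_m$.
\item $f$ is integral, and for every finite extension $L/K$,
\begin{equation}\label{ident}
t_L(C_f)=t_L(A)\,t_L(B^\star)\qquad\text{and}\qquad c_L(C_f)=c_L(A)+c_L(B^\star).
\end{equation}
\item $f$ is integral, and \eqref{ident} holds for every $L\in\Sigma(K,g)$.
\end{enumerate}
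\end{thm}

The next theorem says when the identities \eqref{ident} can be left out.

\begin{thm}\label{SHARP}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\Ann_m\subset\Int_m$, and the quotient is killed by the degree of any splitting field. In particular, if $K$ is a splitting field, then $\Ann_m=\Int_m$ for all $p$ and $m$.
\item Fix $p$, $g\geq1$ and $m$. The equality $\Ann_m=\Int_m$ holds for all finite $K/\Q_p$ and all $G_1,G_2$ of dimension at most $g$ if and only if every prime factor of $m$ is larger than $2g+1$.
\end{enumerate}
\end{thm}

Our third result is about the image itself. We say that a set $\Sigma$ of finite extensions of $K$ \emph{generates} if the image of $s_m$ is generated by the classes of the symbols $\{a,b\}_{L/K}$ with $L\in\Sigma$.

\begin{thm}\label{GEN}
Let $F$ be a splitting field and $d=[F:K]$.
\begin{enumerate}[(a)]
\item If $F=K$, then $\{K\}$ generates.
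\item Suppose that $F/K$ is unramified. For each pair $(d_1,d_2)$ of divisors of $d$, choose one extension of $K$ of ramification index $d_1$ and residue degree $d_2$. These fields generate.
\item If $F/K$ is tamely ramified, or if $p\nmid m$, then the fields $L$ with $e(LF/F)\mid d$ generate.
\item There is a finite set $\Sigma(K,g)$ that generates for all $G_1,G_2$ of dimension at most $g$ and all $m$.
\end{enumerate}
\end{thm}

The set in (d) comes from a finiteness argument, and we have no explicit bound for the degrees of its members. Part (c) bounds the ramification that is needed, and it can be applied unless $p\mid m$ and $p\leq2g+1$. In that remaining case the ramification cannot be bounded in terms of $d$ and $m$ (Proposition \ref{wild}).

\subsection{History}
The image of $s_m$ was computed for various products of elliptic curves in \cite{RS}, \cite{MuRa} and \cite{HH}. The approach by duality is due to Gazaki \cite{Gaz18}. The closest earlier result is the main theorem of her sequel \cite{Gaz19}. In our language it says that $\Ann_m=\Int_m$ if $K$ is a splitting field and either $p\geq5$ or $p\nmid m$. The integrality condition, and the use of uniformization in this problem, come from that paper. The restriction on $p$ arose from integral $p$-adic Hodge theory, which we do not use; see \cite{CGM} for recent work on that side. We say nothing about the kernel of $s_m$, which can be nonzero (\cite{Hir}).

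Several of our tools are classical. Lemma \ref{mazur}, which detects homomorphisms of finite flat group schemes on $H^1$, goes back to Mazur \cite{Maz70} and rests on the formula of Mazur and Roberts \cite{MaRo}. The index formula of section \ref{index} is derived from Schaefer's formula for an isogeny \cite{Sch}. Over an algebraically closed residue field, Overkamp and Suzuki \cite[\S2]{OS}, building on \cite{LLR}, related the additivity of the base change conductor to surjectivity on points. The idea of controlling Kummer images by torsion of a higher level appears in \cite{MaRu}, and our last example is suggested by the study of norms in \cite{Maz72}.

\subsection{Outline of the proof}
Section \ref{prelim} contains preliminaries. In section \ref{splitsec} we show that $f$ is integral if and only if it kills the symbols of points that are rational over one splitting field. In section \ref{index} we measure the failure of an integral $f$ to kill the symbols over an arbitrary field $L$. It is given by the integer
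\[\frac{t_L(A)\,t_L(B^\star)}{t_L(C_f)}\;q_L^{\,c_L(C_f)-c_L(A)-c_L(B^\star)}.\]
In section \ref{fields} we determine which fields are needed, and in section \ref{proofsec} we deduce Theorem \ref{BIG}. Section \ref{apps} contains the examples that prove sharpness, and an application to zero cycles. Covers are constructed in the appendix.

\subsection{Notation}
All extensions of $K$ lie in a fixed algebraic closure $\Kb$, and $G_K=\Gal(\Kb/K)$. For a finite extension $L$ we write $\cO_L$, $\fm_L$, $k_L$, $v_L$ for its ring of integers, maximal ideal, residue field and normalized valuation, and $q_L=\#k_L$. Its maximal unramified extension is $L^{ur}$. We write $\delta_n$ for the Kummer map at level $n$ when the level matters. Finite flat group schemes are commutative, $\cN^D$ is the Cartier dual of $\cN$, and cohomology over a ring is fppf cohomology.

\section{The Galois symbol and Tate duality}\label{prelim}

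\subsection{The pairing on points}
For $f\in P_m$ and a finite extension $L/K$ put
\[\langle a,b\rangle_{f,L}=\inv_Lf_*(\delta a\cup\delta b)\in\Q/\Z,\qquad a\in G_1(L),\ b\in G_2(L).\]
Corestriction preserves invariants, so this is the Tate pairing of $s_m(\{a,b\}_{L/K})$ with $f$. We say that $f$ \emph{vanishes over $L$} if $\langle\,,\rangle_{f,L}=0$. Thus $f\in\Ann_m$ if and only if $f$ vanishes over every $L$. Since the Tate pairing is perfect, a set $\Sigma$ generates if and only if every $f$ that vanishes over all members of $\Sigma$ lies in $\Ann_m$.

For a finite extension $M/L$ and $a\in G_1(L)$, $a'\in G_1(M)$, $b\in G_2(L)$ we have
\begin{equation}\label{proj}
\langle a,b\rangle_{f,M}=[M:L]\langle a,b\rangle_{f,L},\qquad\langle N_{M/L}a',b\rangle_{f,L}=\langle a',b\rangle_{f,M}.
\end{equation}
If $A,B$ are covers of $G_1,G_2$, then by definition $f$ vanishes over $L$ if and only if its pullback to $A[m]\otimes B[m]$ does.

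\subsection{Uniformization}\label{unif}
Let $G$ be a semi-abelian variety over $K$. By \cite[Th\'eor\`eme 4.2.2]{Ray} there is a semi-abelian variety $\tG$ over $K$ and an exact sequence of $G_K$-modules
\[0\to\Lambda\to\tG(\Kb)\to G(\Kb)\to0.\]
Here $\Lambda$ is a lattice, and $\tG$ is an extension of an abelian variety $E$ with potentially good reduction by a torus $T$. In particular $G[n]$ has a filtration with graded pieces $T[n]$, $E[n]$ and $\Lambda/n$.

A finite Galois extension $F$ is a splitting field for $G$ if and only if $T_F$ is split and $E_F$ has good reduction. In that case $G_F$ acts trivially on $\Lambda$, and $\tG_F$ extends to an extension $\tcG$ of the abelian scheme $\cE$ by a split torus $\mathcal T$ over $\cO_F$. The sequence $0\to\mathcal T[n]\to\tcG[n]\to\cE[n]\to0$ is then an exact sequence of finite flat group schemes.

\begin{lem}\label{kummer}
Let $M$ be a finite extension of a splitting field. Then $\tG(M)\to G(M)$ is surjective and $H^1(\cO_M,\tcG[n])=\delta_n\tcG(\cO_M)$. Moreover $\delta_nG(M)$ is the sum of the images of $H^1(M,T[n])$ and $H^1(\cO_M,\tcG[n])$ in $H^1(M,G[n])$.
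\end{lem}
\begin{proof}
The first claim follows from $H^1(M,\Lambda)=0$. The second follows from $H^1(\cO_M,\tcG)=0$, which holds by Lang's theorem. Since $\tcG(\cO_M)$ surjects onto $\cE(\cO_M)=E(M)$, we have $\tG(M)=T(M)+\tcG(\cO_M)$. Hilbert's Theorem 90 now gives the last claim.
\end{proof}

\begin{lem}\label{degree}
Let $\dim G_i\leq g$ and let $r\geq3$ be a prime different from $p$. There is a splitting field whose degree divides $(r-1)\cdot(\#\mathrm{GL}_{2g}(\F_r))^2$. Consequently, if every prime factor of an integer $n$ is larger than $2g+1$, there is a splitting field of degree prime to $n$.
\end{lem}
\begin{proof}
Take $F=K(\mu_r,G_1[r],G_2[r])$. The group $G_F$ acts on the cocharacters of $T_i$, and its inertia subgroup acts on the $r$-adic Tate module of $E_i$, through finite groups that are trivial modulo $r$. By Minkowski's lemma these groups are trivial, so $F$ is a splitting field.

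For the second claim, choose $r$ to be a primitive root modulo every prime $\ell\mid n$. As $2g<\ell-1$, the prime $\ell$ divides none of $r,\ r-1,\ r^2-1,\dots,r^{2g}-1$.
\end{proof}

\subsection{Flat cohomology}
Let $\cN$ be a finite flat group scheme of order $n$ over $\cO_K$, with generic fiber $N$. Let $\mathfrak d(\cN)$ be the discriminant ideal of its coordinate ring. We use the following facts (\cite[III.1.1, III.1.4, III.1.14]{Milne}; the last is the theorem of \cite{MaRo}).
\begin{enumerate}
\item[(F1)] The map $H^1(\cO_K,\cN)\to H^1(K,N)$ is injective, and $H^2(\cO_K,\cN)=0$.
\item[(F2)] $H^1(\cO_K,\cN)$ and $H^1(\cO_K,\cN^D)$ are exact annihilators of each other under Tate duality.
\item[(F3)] $\#H^1(\cO_K,\cN)=\#N(K)\cdot(\#\cO_K/\mathfrak d(\cN))^{1/n}$.
\end{enumerate}

\begin{lem}[cf.\ \cite{Maz70}]\label{mazur}
Let $\cM,\cN$ be finite flat group schemes over $\cO_K$, and let $h:M\to N$ be a homomorphism of their generic fibers. If $h_*H^1(\cO_K,\cM)\subset H^1(\cO_K,\cN)$, then $h$ extends to a homomorphism $\cM\to\cN$.
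\end{lem}
\begin{proof}
Let $\mathcal Z\subset\cM\times\cN$ be the schematic closure of the graph of $h$, and put $\mathcal Q=(\cM\times\cN)/\mathcal Z$. Let $x\in H^1(\cO_K,\cM)$. The class $(x,h_*x)\in H^1(\cO_K,\cM\times\cN)$ maps to zero in $H^1(K,\mathcal Q_K)$, hence in $H^1(\cO_K,\mathcal Q)$ by (F1). So it comes from $H^1(\cO_K,\mathcal Z)$.

The projection $\mathcal Z\to\cM$ is an isomorphism on generic fibers. We have just seen that it is surjective on $H^1(\cO_K,-)$, and it is injective by (F1). By (F3) we get $\mathfrak d(\mathcal Z)=\mathfrak d(\cM)$. Two nested orders with the same discriminant are equal, so $\mathcal Z\to\cM$ is an isomorphism. The second projection gives the extension of $h$.
\end{proof}

\section{Split semistable reduction}\label{splitsec}

\begin{thm}\label{split}
Suppose that $K$ is a splitting field. For $f\in P_m$ the following are equivalent: \textup{(i)} $f$ is integral; \textup{(ii)} $f$ vanishes over every finite extension of $K$; \textup{(iii)} $f$ vanishes over $K$.
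\end{thm}
\begin{proof}
Assume (i), and let $a\in G_1(L)$ and $b\in G_2(L)$. By Lemma \ref{kummer} we may lift these points to $\tG_i(L)$ and then project them to $E_i(L)=\cE_i(\cO_L)$. This shows that $f_*(\delta a\cup\delta b)$ comes from $H^2(\cO_L,\mu_m)=0$. So (ii) holds, and (ii) clearly implies (iii).

Assume (iii), and put $\cN_i=\tcG_i[m]$. By Lemma \ref{kummer}, the groups $H^1(\cO_K,\cN_1)$ and $H^1(\cO_K,\cN_2)$ are orthogonal with respect to $f$. By (F2) and Lemma \ref{mazur}, the restriction of $f$ extends to a pairing $\cN_1\times\cN_2\to\mu_m$ over $\cO_K$. It remains to show that this pairing kills the two tori.

Let $\nu:\G_m\to\mathcal T_1$ be a cocharacter. Restricting the pairing along $\nu$ gives a homomorphism $h:\cN_2\to\mu_m^D=\Z/m$. Let $Z\subset\Z/m$ be its image. The fibers of $h$ are open and closed in $\cN_2$, so $\cN_2\to Z$ is faithfully flat with finite flat kernel. By (F1) and Lemma \ref{kummer}, every unramified character $\chi:G_K\to Z$ is of the form $h_*\delta b$ with $b\in\tcG_2(\cO_K)$. For a uniformizer $\varpi$ of $K$ we get
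\[0=\langle\nu(\varpi),b\rangle_{f,K}=\inv_K(\delta\varpi\cup\chi)=\pm\chi(\mathrm{Frob})/m.\]
Hence $Z=0$. So the pairing kills $\mathcal T_1[m]$, and by symmetry it kills $\mathcal T_2[m]$. It therefore descends to $\cE_1[m]\times\cE_2[m]$.
\end{proof}

This proves Theorem \ref{GEN}(a). The next corollary contains Theorem \ref{SHARP}(a).

\begin{cor}\label{potential}
Let $F$ be a splitting field of degree $d$. A pairing $f\in P_m$ is integral if and only if it vanishes over $F$, and then it vanishes over all finite extensions of $F$. Moreover $d\cdot\Int_m\subset\Ann_m\subset\Int_m$.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{split} over $F$, and it gives $\Ann_m\subset\Int_m$. If $f$ is integral, it vanishes over $LF$ for every $L$. Since $[LF:L]$ divides $d$, \eqref{proj} shows that $d\cdot\langle\,,\rangle_{f,L}=0$.
\end{proof}

Applying the corollary to a common splitting field of $G_1,G_2$ and of covers $A,B$, we see that $f$ is integral if and only if its pullback to $A[m]\otimes B[m]$ is integral.

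\section{An index formula}\label{index}
In this section $G_1=A$ and $G_2=B$ are abelian varieties, $f\in P_m$, and $C=C_f$. Let $\phi:A\times B^\star\to C$ be the quotient isogeny. There is an exact sequence
\begin{equation}\label{ext}
0\to B^\star\to C\xrightarrow{\ \pi\ }A\to0,\qquad\pi(\phi(a,b))=ma.
\end{equation}
We put $i_L(f)=[A(L):\pi C(L)]$.

\begin{lem}\label{leftker}
The left kernel of $\langle\,,\rangle_{f,L}$ is $\pi C(L)$. It is also the set of $a\in A(L)$ such that $h_{f*}\delta a$ maps to zero in $H^1(L,B^\star)$. In particular, $f$ vanishes over $L$ if and only if $i_L(f)=1$.
\end{lem}
\begin{proof}
By Tate's duality theorem for abelian varieties (\cite[I.3.4]{Milne}), the annihilator of $\delta B(L)$ is $\delta B^\star(L)$, which is the kernel of $H^1(L,B^\star[m])\to H^1(L,B^\star)$. This gives the second description.

Write $a=ma'$ with $a'\in A(\Kb)$. The boundary of $a$ for \eqref{ext} is the class of the cocycle
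\[\sigma\mapsto\phi(\sigma a'-a',0)=\phi\bigl(0,-h_f(\sigma a'-a')\bigr).\]
This is the image of $-h_{f*}\delta a$, which gives the first description.
\end{proof}

For an isogeny $\psi:X\to Y$ over $L$, let $n_L(\psi)$ be the length of the cokernel of $\Lie\mathcal X_L\to\Lie\mathcal Y_L$. Schaefer's formula (\cite[Lemma 3.8]{Sch}) states that
\begin{equation}\label{schaefer}
\frac{\#\ck\psi(L)}{\#\ker\psi(L)}=\frac{t_L(Y)}{t_L(X)}\,q_L^{\,n_L(\psi)}.
\end{equation}

\begin{thm}\label{formula}
Suppose that $f$ is integral. For every finite extension $L/K$,
\[i_L(f)=\frac{t_L(A)\,t_L(B^\star)}{t_L(C)}\;q_L^{\,c_L(C)-c_L(A)-c_L(B^\star)}.\]
The exponent is zero if and only if $i_{L'}(f)$ is bounded as $L'$ runs through the finite unramified extensions of $L$.
\end{thm}
\begin{proof}
\underline{Step 1:} The map $\pi$ induces a map $\ck\phi(L)\to A(L)/m$ whose cokernel has order $i_L(f)$. It is injective: if $\pi(c)=ma$ with $a\in A(L)$, then $c-\phi(a,0)\in B^\star(L)$. The isogenies $\phi$ and $m:A\to A$ have isomorphic kernels. Applying \eqref{schaefer} to both gives
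\begin{equation}\label{gamma}
i_L(f)=\frac{t_L(A)\,t_L(B^\star)}{t_L(C)}\,q_L^{\gamma_L},\qquad\gamma_L:=\dim A\cdot v_L(m)-n_L(\phi).
\end{equation}
N\'eron models commute with unramified base change. So for unramified $L'/L$ we have $\gamma_{L'}=\gamma_L$, and the Tamagawa numbers over $L'$ take finitely many values. Since $i_{L'}(f)\geq1$, it follows that $\gamma_L\geq0$, with equality if and only if the $i_{L'}(f)$ are bounded.

\underline{Step 2:} Let $F$ be a splitting field, $M=LF$ and $e=e(M/L)$. By Corollary \ref{potential} and Step 1 we have $\gamma_M=0$, that is, $n_M(\phi)=e\dim A\cdot v_L(m)$. Put $X=A\times B^\star$. We compute the length of the cokernel of $\Lie\mathcal X_L\otimes\cO_M\to\Lie\mathcal C_M$ by passing either through $\Lie\mathcal C_L\otimes\cO_M$ or through $\Lie\mathcal X_M$. This gives
\[e\,n_L(\phi)+e\,c_L(C)=e\,c_L(X)+n_M(\phi).\]
Hence $\gamma_L=c_L(C)-c_L(A)-c_L(B^\star)$.
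\end{proof}

\section{Fields of definition of symbols}\label{fields}
In this section we prove parts (b), (c) and (d) of Theorem \ref{GEN}. By Proposition \ref{cover} we may replace $G_1,G_2$ by covers $A,B$ with the same splitting field $F$. This multiplies the dimensions by at most $d=[F:K]$. The variety $C=C_f$ is isogenous to $A\times B^\star$, so it also has split semistable reduction over $F$.

Each of the sets of fields that we consider contains $F$. By Corollary \ref{potential} we therefore only have to deal with integral pairings $f$. For these, $A(L)/\pi C(L)$ is killed by $m$ and by $d$.

\subsection{The tame case}
\begin{proof}[Proof of Theorem \ref{GEN}(b) and (c)]
Assume that $F/K$ is tame or that $p\nmid m$, and let $f$ be integral. For a finite extension $L/K$ put
\[M=LF,\qquad H=\Gal(M/L)\subset\Gal(F/K),\qquad e=e(M/F).\]

\underline{Step 1:} \emph{We have $i_L(f)=t_L(A)t_L(B^\star)/t_L(C)$ for all $L$.}

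By Theorem \ref{formula} it is enough to bound $i_L(f)$ independently of $L$. If $p\nmid m$, then $i_L(f)\leq\#A(L)/m\leq m^{2\dim A}$.

Suppose that $F/K$ is tame. By \eqref{proj}, norms from $M$ lie in the left kernel, so $i_L(f)\leq\#\hat H^0(H,A(M))$. The kernel of $A(M)\to\mathcal A_M(k_M)$ has a complete filtration whose graded pieces are $k_M$-vector spaces with a semilinear action of $H$. The inertia subgroup of $H$ has order prime to $p$, so $\hat H^0(H,-)$ vanishes on these pieces, and hence on the kernel. Thus $\hat H^0(H,A(M))$ embeds in $\hat H^0(H,\mathcal A_M(k_M))$. The latter group is killed by $d$. It is generated by $2\dim A$ elements, because by semistability the same is true of $\mathcal A_M(k_M)$. This gives the bound.

\underline{Step 2:} \emph{Let $\ell$ be a prime. Among the fields $L$ with $\ell\nmid e(M/L)$, the number $v_\ell(i_L(f))$ depends only on $H$ and on $\min(v_\ell(e),v_\ell(d))$.}

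Let $X$ be one of $A,B^\star,C$. Let $\Lambda$ be its period lattice, $N$ the cocharacter group of the torus of its Raynaud extension, and $u:\Lambda\to N$ the monodromy map over $F$. This map is $\Gal(F/K)$-equivariant and injective, with finite cokernel. The component group of $X$ over $M$ is $\Phi_M=\ck(eu)$.

Let $\Phi_L$ be the geometric component group over $L$, and let $I=\Gal(M^{ur}/L^{ur})$. The inclusion $X(L^{ur})\subset X(M^{ur})$ and the norm induce Galois-equivariant maps between $\Phi_L$ and $\Phi_M^I$. Both composites are multiplication by $\#I$, which is prime to $\ell$. Hence $v_\ell(t_L(X))=v_\ell(\#\Phi_M^H)$. The cohomology sequence of $0\to\Lambda\to N\to\Phi_M\to0$ gives
\[\#\Phi_M^H=e^{\rk\Lambda^H}\cdot[N^H:u\Lambda^H]\cdot\#\ker\bigl(eu:H^1(H,\Lambda)\to H^1(H,N)\bigr).\]
The first factor cancels in the ratio of Step 1, because $C$ is isogenous to $A\times B^\star$. The second depends only on $H$. Since $d$ kills $H^1(H,N)$, the $\ell$-part of the third depends only on $H$ and $\min(v_\ell(e),v_\ell(d))$.

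If $F/K$ is unramified, this applies to all $\ell$ and all $L$. Then $e=e(L/K)$, and $H$ is determined by $\gcd([k_L:k_K],d)$. This proves (b).

\underline{Step 3:} To prove (c), suppose that a prime $\ell$ divides $i_L(f)$. Then $\ell$ divides both $m$ and $d$. We must find $L'$ with $e(L'F/F)\mid d$ and $\ell\mid i_{L'}(f)$.

Suppose that $\ell=p$, so that $F/K$ is tame. Put $j=\min(v_p(e),v_p(d))$, and let $L'$ be a totally ramified extension of $F^H$ of degree $p^j$. Then $\Gal(L'F/L')=H$ and $e(L'F/F)=p^j$, and we conclude by Step 2.

Suppose that $\ell\neq p$. The $\ell$-part of $i_L(f)$ is the order of the cokernel of $C(L)[\ell^\infty]\to A(L)[\ell^\infty]$. By semistability, the $\ell$-power torsion of $A$ and $C$ is rational over the unique $\Z_\ell$-extension $F_\infty$ of $F^{ur}$. We may therefore replace $L$ by $L\cap F_\infty$. Then $e$ is a power of $\ell$, and we are done if $e\mid d$.

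Otherwise let $F_0$ be the subextension of $F_\infty/F^{ur}$ of degree $\ell^{v_\ell(d)}$, and put $L'=L\cap F_0$. Then $L'\cap F=L\cap F$, so $L'$ has the same group $H$ as $L$. Let $U$, $J$, $J_0$ be the Galois groups of $F_\infty$ over $L$, $F^{ur}$, $F_0$. The last two are normal in $\Gal(F_\infty/K)$, and $U\cap J\subset J_0$. Hence $UJ_0\cap J=J_0$, which means that $e(L'F/F)=\ell^{v_\ell(d)}$.

The $\ell$-Sylow subgroups of the inertia group of $K$ are procyclic and $F/K$ is Galois, so
\[v_\ell(e(LF/K))=\max\bigl(v_\ell(e(L/K)),\,v_\ell(e(F/K))\bigr).\]
Thus $\ell\mid e(LF/F)$ forces $\ell\nmid e(LF/L)$, and the same holds for $L'$. Step 2 applies to both fields and gives $v_\ell(i_{L'}(f))=v_\ell(i_L(f))$.
\end{proof}

\subsection{The general case}
Let $X$ be an abelian variety over $K$ with split semistable reduction over $F$, and with Raynaud extension $0\to T\to\widetilde X\to E\to0$. The \emph{type} of $X$ consists of the $G_K$-module $X[d^2]$, its submodules $T[d^2]\subset\widetilde X[d^2]$, and the finite flat model $\widetilde{\mathcal X}[d^2]$ over $\cO_F$.

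\begin{lem}\label{type}
The type of $X$ determines the subgroup $\delta_dX(L)\subset H^1(L,X[d])$ for every finite extension $L/K$.
\end{lem}
\begin{proof}
By Lemma \ref{kummer} the type determines $\delta_{d^2}X(LF)$. We claim that
\[\delta_dX(L)=d_*\{x\in H^1(L,X[d^2]):\ x|_{LF}\in\delta_{d^2}X(LF)\},\]
where $d_*$ is induced by $d:X[d^2]\to X[d]$. One inclusion follows from $\delta_d=d_*\delta_{d^2}$. Conversely, let $x$ be as on the right. Its image $\bar x\in H^1(L,X)$ vanishes over $LF$, so $d\bar x=0$. Since $d\bar x$ is the image of $d_*x$, we get $d_*x\in\delta_dX(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GEN}(d)]
The field $K$ has finitely many extensions of bounded degree. By Lemma \ref{degree} we can therefore fix one $F$ that is a splitting field for all $G_1,G_2$ of dimension at most $g$. We choose covers of dimension at most $dg$, so that $\dim C_f\leq2dg$.

To an integral pairing $f$, at any level $m$, we attach the triple
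\[\tau(f)=\bigl(\text{type of }C_f,\ \text{type of }A,\ \pi:C_f[d]\to A[d]\bigr).\]
Only finitely many triples occur up to isomorphism, even though $G_1$, $G_2$ and $m$ vary. Indeed, there are finitely many $G_K$-modules of bounded order. Each has finitely many finite flat models over $\cO_F$, because the discriminant of a finite flat group scheme of order $n$ divides $n^n$.

Since $d$ kills $A(L)/\pi C_f(L)$, the pairing $f$ vanishes over $L$ if and only if $\pi_*\delta_dC_f(L)=\delta_dA(L)$. By Lemma \ref{type} this depends only on $L$ and on the isomorphism class of $\tau(f)$. For each class for which the equality fails over some field, choose one such field. Let $\Sigma(K,g)$ consist of these fields and of $F$. A pairing that vanishes over all members of $\Sigma(K,g)$ is integral, and by construction it vanishes over every $L$.
\end{proof}

\section{Proof of the main theorem}\label{proofsec}

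\begin{proof}[Proof of Theorem \ref{BIG}]
We take the set $\Sigma(K,g)$ of Theorem \ref{GEN}(d). Let $f'$ be the pullback of $f$ to $A[m]\otimes B[m]$. Recall that $f$ and $f'$ vanish over the same fields, and that one is integral if and only if the other is.

Assume (i). Then $f$ is integral by Corollary \ref{potential}, and $i_L(f')=1$ for all $L$ by Lemma \ref{leftker}. The last assertion of Theorem \ref{formula} gives the identity between conductors. The formula of that theorem then gives the identity between Tamagawa numbers. So (ii) holds, and (ii) implies (iii).

Assume (iii). By Theorem \ref{formula} we have $i_L(f')=1$ for $L\in\Sigma(K,g)$, so $f$ vanishes over these fields. As $\Sigma(K,g)$ generates, $f\in\Ann_m$.
\end{proof}

\section{Examples and applications}\label{apps}
In the examples $G_1=A$ and $G_2=B$ are abelian varieties, and we specify $f$ by giving $h_f$.

\subsection{The bound $2g+1$}
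\begin{proof}[Proof of Theorem \ref{SHARP}(b)]
If all prime factors of $m$ exceed $2g+1$, there is a splitting field of degree prime to $m$ by Lemma \ref{degree}. So $\Ann_m=\Int_m$ by Corollary \ref{potential}.

Conversely, let $\ell\leq2g+1$ be a prime factor of $m$. Let $\zeta$ be a primitive $\ell$-th root of unity and $\eta=1-\zeta$. If $\ell$ is odd, let $J$ be the Jacobian of $y^2=x^\ell+1$. It has dimension $(\ell-1)/2\leq g$ and complex multiplication by $\Z[\zeta]$, so it has potentially good reduction. If $\ell=2$, let $J$ be an elliptic curve with good reduction. Choose $K$ so large that $J$ has good reduction and that the action of $\Z[\zeta]$ and the points of $J[\ell^2]$ are defined over $K$.

The group $H^1(K,J)[\ell]$ is dual to $J^\star(K)/\ell\neq0$, and $\eta$ acts nilpotently on it. So $H^1(K,J)[\eta]\neq0$. This group is a quotient of $H^1(K,J[\eta])=\Hom(G_K,J[\eta])$. Hence there are a character $\chi:G_K\to\Z/\ell$ and a point $P\in J[\eta]$ such that the cocycle $\sigma\mapsto\chi(\sigma)P$ is nonzero in $H^1(K,J)$.

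Let $B^\star=J$, and let $A$ be the twist of $J$ on whose points $\sigma\in G_K$ acts by $x\mapsto\zeta^{\chi(\sigma)}\sigma x$. Define
\[h_f:A[m]\to J[m],\qquad x\mapsto(m/\eta)x.\]
This map is equivariant, because its image lies in $J[\eta]$, on which $\zeta$ acts trivially. Over the field cut out by $\chi$ it is induced by an endomorphism of $J$. So $f$ vanishes over that field and is integral.

The point $P$ lies in $A(K)$. Choose $Q$ with $mQ=P$ and put $R=(m/\eta)Q$. Then $\eta R=P$, so $R\in J[\ell^2]\subset J(K)$. The class $h_{f*}\delta P$ is represented by
\[\sigma\mapsto(\zeta^{\chi(\sigma)}-1)R=-\chi(\sigma)P,\]
which is nonzero in $H^1(K,J)$. By Lemma \ref{leftker}, $f\notin\Ann_m$.
\end{proof}

\begin{rem}
Take $\ell=m=2$. Then $A[2]=J[2]$ as $G_K$-modules, and their finite flat models agree over the field cut out by $\chi$. The identity map lies in $\Ann_2$ for the pair $(J,J^\star)$ but not for the pair $(A,J^\star)$. So the $m$-torsion, with its filtration and its finite flat models over a splitting field, does not determine $\Ann_m$ in general.
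\end{rem}

\begin{rem}
The equality $\Ann_m=\Int_m$ can fail for semistable reduction that is not split. Take $\ell=m=2$, let $J$ be a Tate curve with parameter $q$ and with $J[4]\subset J(K)$, let $P=q^{1/2}$, and let $\chi$ be the unramified quadratic character. The boundary map $H^1(K,J)\to H^2(K,q^{\Z})=\Hom(G_K,\Q/\Z)$ sends the class of $\sigma\mapsto\chi(\sigma)P$ to $\chi\neq0$. The argument above then applies without change.
\end{rem}

\subsection{Wild ramification}
In the tame case the identity between conductors holds for every integral pairing, and fields of bounded ramification generate. Both statements fail for a wild splitting field.

\begin{prop}\label{wild}
For every prime $p$ and every $n\geq1$ there are a finite extension $K/\Q_p$, abelian varieties $A,B$ over $K$ with a splitting field of degree $p$, and $f\in\Int_p$ with the following properties.
\begin{enumerate}[(a)]
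\item $f$ vanishes over every $L$ with $e(L/K)\leq n$.
\item $c_L(C_f)\neq c_L(A)+c_L(B^\star)$ for some $L$. In particular $f\notin\Ann_p$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $j$ with $p^j>n$, and let $K=\Q_p(\varpi)$ with $\varpi^{j+2}=p$. Let $\mathfrak L$ be the Lubin--Tate group with $[\varpi](X)=\varpi X+X^p$, and let $\cH=\mathfrak L[p]$. Every finite flat group scheme over $\cO_K$ embeds in an abelian scheme (\cite[Th\'eor\`eme 3.1.1]{BBM}). Applying this to $\cH$ and to $\cH^D$, we get abelian schemes $\mathcal A,\cE$, with generic fibers $A,E$, and a composite
\[u:\mathcal A[p]\twoheadrightarrow\cH\xrightarrow{[\varpi^j]}\cH\hookrightarrow\cE[p].\]

By class field theory there is a totally ramified cyclic extension $F/K$ of degree $p$ with ramification break $1$. Let $B^\star$ be the kernel of the norm $N:\Res_{F/K}E_F\to E$. The diagonal gives an embedding $\iota:E[p]\to B^\star[p]$, and we put $h_f=\iota\circ u$. Over $F$ we have $B^\star\simeq E^{p-1}$ and $h_f=(u,\dots,u)$. So $F$ is a splitting field and $f$ is integral.

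For $y\in E(L)$, the image of $\iota_*\delta y$ in $H^1(L,B^\star)$ is the boundary of $y$ for the sequence that defines $B^\star$. It vanishes if and only if $y\in NE(L\otimes F)$. This group of norms contains $pE(L)$.

The Kummer map identifies $\mathfrak L(\fm_L)/p$ with $H^1(\cO_L,\cH)$: it is injective, and the orders agree by (F3). Also $H^1(\cO_L,\mathcal A[p])\to H^1(\cO_L,\cH)$ is surjective by (F1). By Lemma \ref{leftker}, $i_L(f)$ is therefore the order of the image of
\[\alpha_L:\mathfrak L(\fm_L)\xrightarrow{\delta\circ[\varpi^j]}H^1(\cO_L,\cH)\to H^1(\cO_L,\cE[p])=E(L)/p\to E(L)/NE(L\otimes F).\]

(a) Let $e(L/K)\leq n$ and $x\in\fm_L$. Since $[\varpi^j](X)\equiv X^{p^j}$ modulo $\varpi X$, we have $[\varpi^j]x\in\varpi\fm_L$. The corresponding class in $E(L)/p$ thus vanishes in $\cE(\cO_L/\varpi\fm_L)/p$. By smoothness it is represented by a point $y$ of the formal group of $\cE$ with coordinates in $\varpi\fm_L$.

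The different of $F/K$ is $\fm_F^{2p-2}$, so there is $\theta\in\fm_F$ of trace $\varpi$ (\cite[V, \S3]{Serre}). In formal coordinates $z=(z_1,\dots,z_{\dim E})$, the norm $N(\theta z)$ is given by power series with coefficients in $\fm_F\cap K=\varpi\cO_K$, without constant term and with linear term $\varpi z$. So $z\mapsto\varpi^{-1}N(\theta z)$ is a bijection of $\fm_L^{\oplus\dim E}$. Hence $y$ is a norm and $\alpha_L=0$.

(b) Let $s$ be the order of $\mathcal Q=\cE[p]/\cH$. Let $L/K$ be tame with ramification index $e\geq sp^{j+2}$. Then $M=LF$ is totally ramified of degree $p$ over $L$, with break $e$. So $\Gal(M/L)$ acts trivially on $R=\cO_M/\fm_M^e\simeq k_L[t]/t^e$. Note that $\varpi=0$ in $R$. Put $R'=R/t^{p^{j+2}}$.

Suppose that $\alpha_L(x)=0$ for some $x\in\fm_L\setminus\fm_L^2$. A norm from $E(M)$ becomes divisible by $p$ in $\cE(R)$. So the class $\xi=\delta([\varpi^j]x)\in H^1(R,\cH)$ dies in $H^1(R,\cE[p])$, and it is the boundary of a point of $\mathcal Q(R)$. The maximal ideals of the local rings of $\mathcal Q_{k_L}$ have vanishing $s$-th power, and $e\geq sp^{j+2}$. So over $R'$ this point comes from $\mathcal Q(k_L)$. The restriction of $\xi$ to $R'$ then comes from $H^1(k_L,\cH)$, which is zero because $\cH_{k_L}$ is infinitesimal.

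It follows that $[\varpi^j]x$ is divisible by $p$ in $\mathfrak L(tR')$. But $[p]$ is the $p^{j+2}$-th power map on $tR'$, so it is zero. On the other hand $[\varpi^j]x=x^{p^j}$ is a unit times $t^{p^{j+1}}$, which is nonzero in $R'$. This is a contradiction.

Thus $\ker\alpha_L\subset\mathfrak L(\fm_L^2)$, and $i_L(f)\geq q_L$. The same holds for all finite unramified extensions of $L$, so (b) follows from Theorem \ref{formula}.
\end{proof}

\subsection{Zero cycles}
For elliptic curves $E_1,E_2$, the group $K(K;E_1,E_2)$ is the Albanese kernel $T(E_1\times E_2)$, and $s_m$ corresponds to the \'etale cycle map modulo $m$ (\cite{RS}; see also \cite[\S3.1]{Gaz18}). Theorem \ref{GEN} therefore gives the following.

\begin{cor}
There is an integer $N$, depending only on $K$, with the following property. For all elliptic curves $E_1,E_2$ over $K$ and all $m$, the image of $T(E_1\times E_2)$ in $H^4(E_1\times E_2,\mu_m^{\otimes2})$ is generated by the push-forwards of the cycles
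\[[a,b]-[a,0]-[0,b]+[0,0],\qquad a\in E_1(L),\ b\in E_2(L),\ [L:K]\leq N.\]
If each $E_i$ has good or split multiplicative reduction, then $L=K$ suffices.
\end{cor}

\appendix
\section{Existence of covers}
We first recall the algebraization criterion (\cite[\S\S1--2]{BL}, \cite[Chapters II and III]{FC}). Let $F$ be a $p$-adic field and $E$ an abelian variety over $F$ with good reduction, with Poincar\'e biextension $\mathcal P$. Let $\tG$ be an extension of $E$ by a split torus with character group $X$, classified by $c:X\to E^\star(F)$.

For a lattice $Z$, a homomorphism $Z\to\tG(F)$ is the same as a homomorphism $v:Z\to E(F)$ together with a trivialization $\psi$ of the biextension $(v\times c)^*\mathcal P$. Since $\mathcal P$ extends over $\cO_F$, the trivialization has a valuation, which is a bilinear form $Z\times X\to\Z$. A \emph{polarization} of these data consists of a polarization $\lambda:E\to E^\star$ and an injection $\varphi:Z\to X$ with finite cokernel, such that $c\varphi=\lambda v$ and $\psi(z,\varphi z')$ is symmetric with positive definite valuation.

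If a polarization exists, then $Z\to\tG(F)$ is injective and the rigid quotient $\tG/Z$ is an abelian variety with split semistable reduction. Conversely, a polarization of such an abelian variety induces a polarization of its uniformization data.

\begin{prop}\label{cover}
Let $G$ be a semi-abelian variety over $K$ with a splitting field $F$ of degree $d$, and let $m\geq1$. Then $G$ has a cover $A$ at level $m$ that has split semistable reduction over $F$ and satisfies $\dim A\leq d\dim G$.
\end{prop}
\begin{proof}
Put $\Gamma=\Gal(F/K)$. Let $S$ be the maximal torus of $G$, let $s=\dim S$, and let $A_0=G/S$. The $\Q[\Gamma]$-module $X^*(S)\otimes\Q$ is a direct summand of $\Q[\Gamma]^s$. A cover of the product of $G$ with a torus is also a cover of $G$. So we may assume that $X^*(S)\otimes\Q\simeq\Q[\Gamma]^s$. This multiplies the dimension by at most $d$.

Let $G=\tG/\Lambda$ be the uniformization, with data $X,c,v,\psi$ over $F$. The group $\tG$ is an extension by $S$ of the Raynaud extension of $A_0$, and $\Lambda$ is also the period lattice of $A_0$. Let $X_0\subset X$ be the character group that belongs to $A_0$, so that $X/X_0=X^*(S)$. A polarization of $A_0$ over $K$ gives $\Gamma$-equivariant maps $\lambda:E\to E^\star$ and $\varphi:\Lambda\to X_0$.

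\underline{Step 1:} We enlarge $\Lambda$ to a polarized lattice of full rank. Choose a $\Gamma$-submodule $Y\subset X$ with $Y\simeq\Z[\Gamma]^s$ and $Y\cap X_0=0$, and extend $\varphi$ to $\Lambda\oplus Y$ by the inclusion. We will several times replace $Y$ by a positive multiple, which does not change its isomorphism class. After replacing $Y$ by $(\deg\lambda)Y$, we can extend $v$ equivariantly to $\Lambda\oplus Y$ so that $c\varphi=\lambda v$. Then $\mathcal B=(v\times\lambda v)^*\mathcal P$ is a symmetric biextension of $(\Lambda\oplus Y)^2$.

We construct a symmetric $\Gamma$-invariant trivialization $\beta$ of $\mathcal B$. On $\Lambda\times(\Lambda\oplus Y)$ we put $\beta(z,z')=\psi(z,\varphi z')$, and on $Y\times\Lambda$ we define $\beta$ by symmetry. On $Y\times Y$ we start with any trivialization, which exists because $Y$ is free. The product $\beta_0$ of its $2d$ translates under $\Gamma$ and the symmetry is an invariant symmetric trivialization of $\mathcal B^{\otimes2d}$. We put $\beta(2dy,2dy')=\beta_0(y,y')^{2d}$ and replace $Y$ by $2dY$.

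Next we multiply $\beta|_{Y\times Y}$ by $\varpi^{nQ(y,y')}$, where $\varpi$ is a uniformizer of $K$ and $Q$ is an invariant positive definite symmetric integral form on $Y$. For large $n$ the valuation of $\beta$ is positive definite on $\Lambda\oplus Y$.

Let $n'$ be the index of $\varphi(\Lambda\oplus Y)$ in $X$. For $y\in Y$ and $x\in X$ put $\psi(n'y,x)=\beta(y,\varphi^{-1}(n'x))$, and replace $Y$ by $n'Y$. We now have a $\Gamma$-equivariant homomorphism $\Lambda\oplus Y\to\tG(F)$ that extends the given one on $\Lambda$ and is polarized by $(\lambda,\varphi)$. In particular $Y$ embeds in $G(\Kb)$.

\underline{Step 2:} The sublattice $\Lambda\oplus mY$ is polarized as well. The quotient of $\tG_F$ by it is an abelian variety of dimension $\dim G$ with a semilinear action of $\Gamma$. It descends to an abelian variety $A$ over $K$, and we have an exact sequence of $G_K$-modules
\[0\to mY\to G(\Kb)\to A(\Kb)\to0.\]
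As $mY$ is a permutation module, $H^1(L,mY)=0$ for every finite $L/K$. So $G(L)\to A(L)$ is surjective, and $\delta A(L)$ is the image of $\delta G(L)$ under $G[m]\to A[m]$. Finally,
\[A[m]=\{x\in G(\Kb):mx\in mY\}/mY=G[m]\oplus Y/mY\]
as $G_K$-modules. The projection onto $G[m]$ makes $A$ a cover of $G$.
\end{proof}

\end{document}
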